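\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Q{\mathcal{Q}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\const{\mathrm{const}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the classification\\ of surfaces with two circles through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skopenkov and Krasauskas proved that an analytic surface in $\R^3$ with two transversal circular arcs through each point is, up to inversions, a part of a sum of two circles in $\R^3$, of a projected product of two circles in $S^3$, or of a Darboux cyclide. We give a short self-contained proof. Outside the cyclide case, counting cubic forms yields a biquadratic parametrization, and the absence of planes on a smooth three-dimensional quadric forces it to have constant speeds. Comparing Fourier coefficients then exhibits the sum or the product. Neither the classification of surfaces covered by conics nor the factorization theory of quaternionic polynomials is used.

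\smallskip
\noindent{\bf Keywords}: M\"obius geometry, circle, Darboux cyclide, translational surface, interpolation

\noindent{\bf 2020 MSC}: 51B10, 53A05, 14J26
\end{abstract}

\section{Introduction}

Which surfaces can be woven from two families of circles? One can slide a circle along another one in Euclidean space, or do the same in the group of unit quaternions. Darboux cyclides give further examples. Skopenkov and Krasauskas \cite{SK} showed that there are no others. Our aim is a simpler proof of their theorem.

\begin{mainthm}\label{main}
Let $\Phi\subset\R^3$ be an analytic surface. Suppose that each point of $\Phi$ lies on two transversal circular arcs which are contained in $\Phi$ and depend on the point analytically. Then a composition of inversions maps $\Phi$ into a set of one of three types:
\begin{itemize}
\item[(E)] $\{\,p+q: p\in\alpha,\ q\in\beta\,\}$ for some circles $\alpha,\beta\subset\R^3$;
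\item[(C)] $\{\,2\frac{p\times q}{|p+q|^2}: p\in\alpha,\ q\in\beta,\ p+q\ne0\,\}$ for some circles $\alpha,\beta$ on the unit sphere $S^2$;
\item[(D)] $\{\,(x,y,z): Q(x,y,z,x^2+y^2+z^2)=0\,\}\ne\R^3$ for some $Q\in\R[x,y,z,t]$ of degree $1$ or $2$.
\end{itemize}
\end{mainthm}

As in \cite{SK}, an \emph{analytic surface} is the image of a connected open subset of $\R^2$ under an injective real analytic immersion. Analytic dependence means that the arc is a real analytic function of the two parameters of the point. Inversions act on $\R^3\cup\{\infty\}$, and a point sent to $\infty$ is disregarded. The sets (D) are called \emph{Darboux cyclides}.

\subsection*{Background}

The question goes back to Darboux; see \cite{Coolidge,Adad} for classical work and \cite{PSS} for circles on cyclides. Schicho \cite{Schicho} classified the complex surfaces covered by two families of conics and parametrized them. Lubbes \cite{Lubbes1} listed the possible degrees of surfaces covered by two pencils of circles, and Koll\'ar \cite{Kollar} found the surfaces with a circle through any two points.

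We know of two earlier proofs of Theorem~\ref{main}. The original one \cite{SK} obtains a biquadratic parametrization by Schicho's method, with resolution of singularities and linear equivalence of divisors. Cospheric circles and surfaces with infinitely many circles through a point need separate arguments. It then describes all such parametrizations in $S^4$ by factoring quaternionic polynomials, and finally selects the surfaces lying in $\R^3$.

The second proof, due to Frischauf, Lubbes, and Schr\"ocker \cite{FLS}, is the closest to ours. Relying on \cite{Schicho}, it reduces the problem to a surface of degree $8$ with an everywhere defined biquadratic parametrization. It finds a hyperplane section made of four complex double lines; see also \cite{Lubbes2}. The surface is a product or a sum of circles according to whether the quadric through these lines is smooth or singular, and a new factorization theorem for quaternionic polynomials is the main tool. That paper also determines which cyclides are products of circles, a question not treated here.

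The idea of passing through a biquadratic parametrization is thus due to \cite{Schicho,SK}. The four lines and the dichotomy in \S\ref{s-class} are those of \cite{FLS}, and the passage from a product of circles to the form (C) is from \cite[\S3]{SK}. Interpolation on a grid of curves is a standard device of incidence geometry; cf.\ \cite{GZ}. Lemma~\ref{l-four} uses the familiar minimal basis, or $\mu$-basis, argument \cite{Forney,CSC}.

Our simplifications are the following. One count of cubic forms replaces the theory of surfaces covered by conics, together with its exceptional cases. One divisibility lemma replaces the study of degrees and base points. Four scalar equations replace the factorization theory.

\subsection*{Plan of the proof}

There are three steps:
\begin{description}
\item[Theorem~\ref{t-param}:] a surface not contained in a cyclide has a biquadratic parametrization;
\item[Theorem~\ref{t-speed}:] in suitable angular parameters, this parametrization has constant speeds;
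\item[Theorem~\ref{t-class}:] constant speeds force a sum or a product of two circles.
\end{description}

Equip $\R^5$ with the form $\ip xy=x_1y_1+\dots+x_4y_4-x_0y_0$ and extend it to $\C^5$ \emph{bilinearly}. The equation $\ip xx=0$ defines a quadric $\Q$ in the complex projective space $P^4$. Its real points form the sphere $S^3$. We identify $S^3$ with $\R^3\cup\{\infty\}$ by the stereographic projection, so that $x\in\R^3$ is represented by the vector
\begin{equation}\label{e-lift}
\left(|x|^2+1,\ 2x,\ |x|^2-1\right).
\end{equation}
Circles become plane sections of $\Q$, and real linear isometries of the form act as compositions of inversions.

Call a subset of $\Q$, or a vector function representing its points, \emph{cyclidic} if it is annihilated by a complex quadratic form not proportional to $\ip xx$. For instance, any subset of a hyperplane section of $\Q$ is cyclidic.

A \emph{net} is a vector $X(u,v)$ of five real polynomials without a nonconstant common factor, of degree at most $2$ in each variable, with two properties. First, $\ip XX=0$. Second, the coefficients of $1,u,u^2$ in $X$ are linearly independent for general $v$, and the same holds with $u$ and $v$ interchanged. We also view $X$ as a bihomogeneous form of bidegree $(2,2)$, so that $u,v\in P^1$ and real fractional-linear changes of $u$ and of $v$ take nets to nets. A net is allowed to have zeros.

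\begin{thm}\label{t-param}
Let $\Phi$ be as in Theorem~\ref{main} and not cyclidic. Then there is a net $X$ such that each point of a dense subset of $\Phi$ is represented by a vector $X(u,v)$ with real $u,v$.
\end{thm}

\begin{thm}\label{t-speed}
Let $X$ be a noncyclidic net. After suitable real fractional-linear changes of $u$ and of $v$, the trigonometric polynomial
\begin{equation}\label{e-W}
W(s,t)=\frac{X(u,v)}{(1+u^2)(1+v^2)},\qquad u=\tan\frac s2,\quad v=\tan\frac t2,
\end{equation}
has constant speeds, that is, $\ip{W_s}{W_s}=\const$ and $\ip{W_t}{W_t}=\const$.
\end{thm}

\begin{thm}\label{t-class}
Let $X$ be a noncyclidic net such that \eqref{e-W} has constant speeds. Then $W(s,t)\ne0$ for all real $s,t$, and a composition of inversions takes all the points represented by these vectors into a set (E), or into a set (C) with $\infty$ added.
\end{thm}

\subsection*{Main tools}

A subspace is \emph{isotropic} if the form vanishes on it identically. The dimension of such a subspace is at most half the dimension of the ambient nondegenerate space. In particular,
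\begin{equation}\label{e-iso}
\text{an isotropic subspace of $\C^5$ has dimension at most $2$.}
\end{equation}
For a net, the squared speed $\ip{X_u}{X_u}$ turns out to be a quartic in $v$ alone. By \eqref{e-iso}, the plane of the curve $v=\const$ collapses at each root of this quartic. Four collapses would make the net cyclidic. So the roots merge into two double ones, which gives Theorem~\ref{t-speed}.

Theorem~\ref{t-param} rests on the inequality $28<29$. The restrictions of cubic forms to a noncyclidic surface span a space of dimension at least $29$. But if two general conics of one family meet at a moving point, then $7+6+\dots+1=28$ conditions force a cubic form to vanish on the surface. The same happens if conics of different families meet at two moving points, with $7+7+7+7=28$ conditions.

\subsection*{Organization of the paper}

Sections~\ref{s-degen}, \ref{s-class}, and \ref{s-param} contain the proofs of Theorems~\ref{t-speed}, \ref{t-class}, and \ref{t-param}, respectively. They are put together in \S\ref{s-concl}. Sections~\ref{s-degen} and \ref{s-class} need little beyond linear algebra. Section~\ref{s-param} is independent of them and uses a few textbook facts, listed at its beginning. No result on circles or conics on surfaces is taken from the literature.

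\section{Degeneration results}\label{s-degen}

In this section $X=A(v)+uB(v)+u^2C(v)$ is a net. Put
$$
T(v):=A\wedge B\wedge C,\qquad a(v):=\ip BB .
$$
We treat $T\not\equiv0$ as a binary form of degree $6$ with values in $\Lambda^3\C^5$, and $a$ as a real binary form of degree $4$. Their zeros are counted on $P^1$, with multiplicities. The identity $\ip XX=0$ says that
\begin{equation}\label{e-gram}
\ip AA=\ip AB=\ip BC=\ip CC=0,\qquad -2\ip AC=a .
\end{equation}
Hence $a\not\equiv0$ by \eqref{e-iso}, and
\begin{equation}\label{e-dist}
\ip{X_u}{X_u}=a(v),\qquad -2\ip{X(u,v)}{X(u',v)}=(u-u')^2a(v).
\end{equation}

\begin{lem}\label{l-four}
If $T$ has at least four zeros, then $X$ is cyclidic.
\end{lem}

\begin{proof}
Take two $\C^5$-valued binary forms $n_1(v),n_2(v)$ which are orthogonal to $A,B,C$ and independent for general $v$. Choose their degrees $d_1\le d_2$ with the least possible sum.

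Then $n_1\wedge n_2$ has no zeros on $P^1$. Indeed, at a zero either $n_1$ vanishes, or $n_2-hn_1$ vanishes for some scalar form $h$ of degree $d_2-d_1$. Cancelling a linear factor would then decrease $d_1+d_2$.

The bivector dual to $T$ is proportional to $n_1\wedge n_2$. The factor of proportionality has no poles, so it is a binary form of degree $6-d_1-d_2$ with the same zeros as $T$. Thus $d_1+d_2\le2$.

If $d_1=0$, then $X$ lies in a hyperplane and we are done. Otherwise $d_1=d_2=1$. Write $\ip{n_i(v)}x=f_i(x)+vg_i(x)$ with linear forms $f_i,g_i$. Since $f_i(X)+vg_i(X)=0$ for $i=1,2$, the quadratic form $f_1g_2-f_2g_1$ annihilates $X$. This form is nonzero. Indeed, $f_1$ and $g_1$ are independent because $n_1$ has no zeros, so $f_1g_2=f_2g_1$ would make $n_2$ a constant multiple of $n_1$. The form has rank at most $4$, hence is not proportional to $\ip xx$.
\end{proof}

\begin{lem}\label{l-divides}
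If $a$ has no multiple nonreal zero, then $a$ divides $T$.
\end{lem}

\begin{proof}
At a zero of $a$, the vectors $A,B,C$ span an isotropic subspace by \eqref{e-gram}, so $T$ vanishes by \eqref{e-iso}. This settles the nonreal zeros.

Let $v_0$ be a real zero; changing the parameter, assume $v_0\ne\infty$. The components of $X$ have no common factor, so there are distinct $u_1,u_2,u_3\in\R$ with $X(u_i,v_0)\ne0$. A nonzero real vector with $\ip xx=0$ has $x_0\ne0$. So for real $v$ near $v_0$ we may divide $X(u_i,v)$ by its coordinate $x_0$; call the result $P_i(v)$.

The difference $P_i-P_j$ lies in the Euclidean subspace $x_0=0$. Its squared length is $-2\ip{P_i}{P_j}$, which is $O(|a(v)|)$ by \eqref{e-dist}. Therefore
$$
P_1\wedge P_2\wedge P_3=P_1\wedge(P_2-P_1)\wedge(P_3-P_1)=O(|a(v)|)\qquad\text{as }v\to v_0 .
$$
The left side is $T(v)$ times a function which is continuous and nonzero at $v_0$. So $T$ vanishes at $v_0$ to at least the same order as $a$.
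\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-speed}]
By Lemmas~\ref{l-four} and \ref{l-divides}, the real quartic $a$ has a multiple nonreal zero. A real fractional-linear change of $v$ moves this zero to $i$, and then $a=\const\cdot(1+v^2)^2$. In the same way, a change of $u$ gives $\ip{X_v}{X_v}=\const\cdot(1+u^2)^2$; it only multiplies $a$ by a constant. Since $\ip XX=\ip X{X_u}=0$ and $du/ds=(1+u^2)/2$, we get
$$
\ip{W_s}{W_s}=\frac{a(v)}{4(1+v^2)^2}=\const .
$$
The computation for $W_t$ is symmetric.
\end{proof}

\section{Classification results}\label{s-class}

In this section $X$ and $W$ satisfy the assumptions of Theorem~\ref{t-class}. Put $z=e^{is}$ and $w=e^{it}$. Since $W$ has degree at most $1$ in each angle,
\begin{equation}\label{e-fourier}
W=o+2\re\,(p\,zw+q\,z\bar w+m\,z+l\,w),\qquad o\in\R^5,\quad p,q,m,l\in\C^5 .
\end{equation}
Equivalently, $W=Fz+G+\bar F\bar z$, where $F=pw+m+q\bar w$ and $G=o+lw+\bar l\bar w$. The substitution $t\mapsto-t$ interchanges $p$ and $q$. Interchanging $s$ and $t$ replaces $(p,q,m,l)$ by $(p,\bar q,l,m)$.

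\begin{lem}\label{l-lines}
The spaces $M=\operatorname{span}_\C(p,q,m)$ and $L=\operatorname{span}_\C(p,\bar q,l)$ are isotropic.
\end{lem}

\begin{proof}
The coefficients of $z^2$ in $\ip{W_t}{W_t}$ and in $\ip WW$ vanish, so $\ip{F_t}{F_t}=\ip FF=0$. The first identity gives $\ip pp=\ip pq=\ip qq=0$. The second one then gives $\ip pm=\ip qm=\ip mm=0$. For $L$, interchange $s$ and $t$.
\end{proof}

\begin{lem}\label{l-nonzero}
Both $p$ and $q$ are nonzero.
\end{lem}

\begin{proof}
By symmetry it suffices to exclude $q=0$. The conditions $\ip{W_s}{W_s}=\const$ and $\ip WW=0$ give $\ip F{\bar F}=\const$ and $\ip FG=0$. Take the coefficient of $w$ in the former and that of $\bar w$ in the latter. For $q=0$ we obtain $\ip p{\bar m}=0$ and $\ip m{\bar l}=0$. Together with Lemma~\ref{l-lines}, this shows that $p,l,\bar m$ span an isotropic subspace. So $p\wedge l\wedge\bar m=0$ by \eqref{e-iso}. Hence the terms with $w^{2}$ and $\bar w^{2}$ vanish in
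$$
F\wedge G\wedge\bar F=(pw+m)\wedge(o+lw+\bar l\bar w)\wedge(\bar p\bar w+\bar m).
$$
Only the terms with $\bar w,1,w$ remain. Since $w=(1+iv)/(1-iv)$, it follows that $(1+v^2)\,F\wedge G\wedge\bar F$ is a polynomial in $v$. On the other hand,
$$
X=(1+v^2)\left((1+iu)^2F+(1+u^2)G+(1-iu)^2\bar F\right),
$$
so $T=\const\cdot(1+v^2)^3\,F\wedge G\wedge\bar F$. Thus $(1+v^2)^2$ divides $T$, and $X$ is cyclidic by Lemma~\ref{l-four}, a contradiction.
\end{proof}

\begin{lem}\label{l-sum}
If $p$ or $q$ is a complex multiple of a real vector, then the conclusion of Theorem~\ref{t-class} holds with a set (E).
\end{lem}

\begin{proof}
By symmetry and Lemma~\ref{l-nonzero}, we may assume that $\C p=\C e$ for a real $e\ne0$. Since $e\in M\cap L$ is real, it is orthogonal to itself, to $p,q,m,l$, and to their conjugates. So $\ip We$ is constant. It is nonzero because $W$ is not cyclidic. In particular, $W$ has no zeros. Rescale $e$ so that $\ip We=-1$.

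Choose a real $e'$ with $\ip{e'}{e'}=0$ and $\ip e{e'}=-1$. Let $\pi$ be the orthogonal projection onto $\{e,e'\}^\perp\cong\R^3$. Then $W=e'+\pi W+\frac12|\pi W|^2e$. Comparing with \eqref{e-lift}, we see that after a composition of inversions $W$ represents the point
$$
\pi W=\pi o+2\re\,(\pi q\,z\bar w+\pi m\,z+\pi l\,w)\in\R^3 .
$$
The map $\pi$ preserves the form on $e^\perp$. So $\pi M$ and $\pi L$ are isotropic subspaces of $\C^3$ and have dimension at most $1$.

If $\pi q\ne0$, then $\pi m\in\C\,\pi q$ and $\pi l\in\C\,\pi\bar q$. Then $\pi W$ stays in a plane parallel to $\re\pi q$ and $\im\pi q$, and $W$ is cyclidic. Therefore $\pi q=0$. Next, $\pi m\ne0$ and $\pi l\ne0$, for otherwise $\pi W$ would again stay in a plane. The real and imaginary parts of a nonzero isotropic vector are orthogonal and have equal length. So $\pi o+2\re(\pi m\,z)$ and $2\re(\pi l\,w)$ trace two circles, and $\pi W$ is their sum.
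\end{proof}

\begin{lem}\label{l-product}
If neither $p$ nor $q$ is a complex multiple of a real vector, then the conclusion of Theorem~\ref{t-class} holds with a set (C).
\end{lem}

\begin{proof}
The vectors $\re p$ and $\im p$ are independent. By $\ip pp=0$ they are orthogonal and have equal squares. These squares are positive, because every real $2$-dimensional subspace contains a nonzero vector with $x_0=0$. The same holds for $\re q$ and $\im q$. Since $\ip pq=\ip p{\bar q}=0$, the four vectors form an orthogonal basis of a Euclidean space $V\subset\R^5$. By \eqref{e-iso} and Lemma~\ref{l-lines},
$$
m\in\operatorname{span}_\C(p,q),\qquad l\in\operatorname{span}_\C(p,\bar q).
$$
Hence the component of $W$ along the line $V^\perp$ is constant. It is nonzero because $W$ is not cyclidic, so $W$ has no zeros. After an isometry of $\R^5$ and multiplication by a constant, $W=(1,\Psi)$ with $\Psi\in V$ and $|\Psi|=1$.

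Identify $V$ isometrically with the quaternions $\H=\C\oplus\C j$ so that $2\re(\zeta p)=\rho\zeta$ and $2\re(\zeta q)=\sigma\zeta j$ for all $\zeta\in\C$ and some $\rho,\sigma>0$. Then \eqref{e-fourier} becomes
$$
\Psi=(\rho\,zw+a_1z+b_1w+c_1)+(\sigma\,z\bar w+a_2z+b_2\bar w+c_2)\,j,\qquad a_k,b_k,c_k\in\C .
$$
The functions $|\Psi_s|^2=|\rho w+a_1|^2+|\sigma\bar w+a_2|^2$ and $|\Psi_t|^2=|\rho z+b_1|^2+|\sigma z+b_2|^2$ are constant. Also, the coefficients of $zw$ and $z\bar w$ in $|\Psi|^2$ vanish. This gives, in turn,
$$
\rho\bar a_1+\sigma a_2=0,\qquad \rho b_1+\sigma b_2=0,\qquad
\rho\bar c_1+a_2\bar b_2=0,\qquad a_1\bar b_1+\sigma\bar c_2=0 .
$$
Write $a_2=\rho\mu$ and $b_2=\rho\lambda$. Then $a_1=-\sigma\bar\mu$, $b_1=-\sigma\lambda$, $c_1=-\rho\lambda\bar\mu$, and $c_2=-\sigma\lambda\mu$. By the rule $j\zeta=\bar\zeta j$, these formulas say exactly that
$$
\Psi=(z+\lambda j)(\rho+\sigma j)(w+\mu j).
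$$
Each factor has constant norm. After normalizing the factors we get $\Psi=f(s)g(t)$, where $f$ and $g$ trace circles in $S^3$.

A circle spans at most a $3$-dimensional subspace of $\H$. So there are unit quaternions $h,k$ with $h\perp f(s)$ and $k\perp g(t)$ for all $s,t$. Then $x=h^{-1}f(s)$ and $y=g(t)k^{-1}$ trace circles in the unit sphere $S^2\subset\im\H$. A rotation of $S^3$ takes $\Psi$ to $xy=-x\cdot y+x\times y$. The stereographic projection from $1$ takes this point to
$$
\frac{\im(xy)}{1-\re(xy)}=\frac{x\times y}{1+x\cdot y}=2\,\frac{x\times y}{|x+y|^2}
$$
if $x+y\ne0$, and to $\infty$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-class}]
Lemmas~\ref{l-sum} and \ref{l-product} cover all cases.
\end{proof}

\section{Parametrization results}\label{s-param}

In this section $\Phi\subset S^3$ satisfies the assumptions of Theorem~\ref{t-param}, and $S\subset\Q$ is its Zariski closure. By the identity theorem for analytic functions, $S$ is irreducible and each nonempty open piece of $\Phi$ is Zariski dense in $S$. A \emph{general} point of an irreducible variety means any point of a suitable dense Zariski open subset.

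A \emph{conic} is a smooth plane section of $\Q$, and circles are identified with their complexifications. Conics form an open subset of the Grassmannian of planes in $P^4$. A form of degree $k$ restricts to a binary form of degree $2k$ on a conic. So it vanishes on the conic once it vanishes at $2k+1$ of its points.

We use the following textbook facts on complex varieties.
\begin{itemize}
\item The image of a constructible set under a morphism is constructible, and a dense constructible set contains a dense open set.
\item A general fiber of a dominant morphism $U\to U'$ of irreducible varieties has dimension $\dim U-\dim U'$. Either a general fiber has more than one point, or the morphism is birational.
\item (Klein's theorem \cite[Exercise~II.6.5(d)]{Hartshorne}.) The ring $R=\C[x_0,\dots,x_4]/(\ip xx)$ has unique factorization.
\end{itemize}
We recall why the last fact holds. In suitable coordinates the relation is $y_0y_4=y_1^2+y_2^2+y_3^2$. The element $y_0$ is prime because the right side is irreducible, and $R[1/y_0]=\C[y_0^{\pm1},y_1,y_2,y_3]$. By Nagata's criterion \cite[Theorem~20.2]{Matsumura}, a Noetherian domain has unique factorization if it does so after inverting a prime element.

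\begin{lem}\label{l-grid}
Some open piece of $\Phi$ has analytic coordinates $(\xi,\eta)$, ranging over a square, such that the curves $\eta=\const$ and $\xi=\const$ are arcs of circles $\alpha_\eta$ and $\beta_\xi$ depending analytically on $\eta$ and $\xi$.
\end{lem}

\begin{proof}
We work in $\R^3$. Fix $O\in\Phi$ and a small embedded piece $U\ni O$ of the surface. For $P\in U$, let $\gamma(P,\tau)$ be the arc length parametrization of the circle containing the first arc through $P$, with $\gamma(P,0)=P$. The analytic map $\gamma$ takes a nonempty open set of pairs $(P,\tau)$ into $\Phi$, which has zero volume. So its Jacobian vanishes identically, and $\gamma$ has constant rank $2$ near $(O,0)$. By the rank theorem it maps a neighborhood of $(O,0)$ into $U$. The same applies to the second arcs.

Let $P(\eta)$ run along the second circle through $O=P(0)$ with unit speed. By transversality, $(\tau,\eta)\mapsto\gamma(P(\eta),\tau)$ is a local analytic diffeomorphism to $U$. It turns $\eta$ into a function near $O$ whose level curves are circular arcs. Define $\xi$ in the same way, with the two arcs interchanged. The differentials of $\xi$ and $\eta$ at $O$ are independent, again by transversality.
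\end{proof}

\begin{lem}\label{l-28}
The variety $S$ is a surface. For any $28$ points of $S$, some cubic form vanishes at all of them but not on the whole of $S$.
\end{lem}

\begin{proof}
Take a $(2k+1)\times(2k+1)$ grid of points in the coordinates $(\xi,\eta)$. A form of degree $k$ vanishing on the grid vanishes on $2k+1$ conics $\alpha_\eta$, hence on every $\beta_\xi$, hence on $S$. The degree $k$ part of $R$ has dimension $\binom{k+4}4-\binom{k+2}4$, which exceeds $(2k+1)^2$ for large $k$. So $S\ne\Q$. Since $S$ contains infinitely many conics, $\dim S=2$.

By Klein's theorem, the ideal of $S$ in $R$ is generated by a single form. This form has degree at least $3$, because $\Phi$ is not cyclidic. The degree $3$ part of $R$ has dimension $35-5=30$. In it, the forms vanishing on $S$ make up a subspace of dimension at most $1$, while those vanishing at $28$ given points make up a subspace of dimension at least $2$.
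\end{proof}

Let $Y$ and $Z$ be the Zariski closures of the families $\alpha_\eta$ and $\beta_\xi$ in the variety of conics. They have positive dimension. By analyticity they are irreducible and do not change when the square of Lemma~\ref{l-grid} is shrunk. Vanishing of a given form on a conic is a closed condition on the conic. Hence all members of $Y$ and $Z$ lie in $S$. For the same reason, a form vanishing on a general member of $Y$, or of $Z$, vanishes on $S$.

\begin{lem}\label{l-unique}
A general point $P\in S$ lies on exactly one conic $\alpha(P)\in Y$ and exactly one conic $\beta(P)\in Z$. These conics depend rationally on $P$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $Z$. Let $r=\dim Z$. The variety of pairs $(P,\beta)$ with $P\in\beta\in Z$ is irreducible of dimension $r+1$ and dominates $S$. We must show that its projection to $S$ is birational. Suppose not. Then the conics of $Z$ through a general point form a set of dimension $r-1$ with more than one element.

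Let $\Delta$ be the finite set of points common to all conics of $Z$. The triples $(P,\beta,\beta')$ with $\beta\ne\beta'$ in $Z$ and $P\in(\beta\cap\beta')\setminus\Delta$ form a set of dimension at least $2+2(r-1)=2r$. Its projection to $Z\times Z$ has finite fibers, hence a dense image. Thus two general conics of $Z$ meet outside $\Delta$. On the other hand, three general conics of $Z$ have no common point outside $\Delta$. Indeed, given $\beta\ne\beta'$, a general third conic misses the finite set $(\beta\cap\beta')\setminus\Delta$.

So we can choose $\beta_1,\dots,\beta_7\in Z$ with two properties: each $\beta_k$ meets $\beta_1\cup\dots\cup\beta_{k-1}$ in at least $k-1$ distinct points, and a general $\beta\in Z$ meets $\beta_1\cup\dots\cup\beta_7$ in at least $7$ distinct points. Mark $8-k$ points on $\beta_k$ outside the preceding conics, $28$ points in total. A cubic form vanishing at the marked points vanishes on $\beta_1,\dots,\beta_7$ one after another, since each time it has $7$ zeros on the conic. Then it vanishes on a general $\beta\in Z$, hence on $S$. This contradicts Lemma~\ref{l-28}.
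\end{proof}

\begin{lem}\label{l-birational}
The varieties $Y$ and $Z$ are curves, and $\varphi(P)=(\beta(P),\alpha(P))$ is a birational map from $S$ to $Z\times Y$.
\end{lem}

\begin{proof}
Restrict $\varphi$ to a dense Zariski open set $S^\circ\subset S$ on which it is regular and the uniqueness in Lemma~\ref{l-unique} holds. Shrink the square of Lemma~\ref{l-grid} so that it lies in $S^\circ$. Then $\varphi$ takes the point with coordinates $(\xi,\eta)$ to $(\beta_\xi,\alpha_\eta)$. These pairs are Zariski dense in $Z\times Y$. So $\varphi$ is dominant, and $\dim Y=\dim Z=1$.

Suppose that a general fiber of $\varphi$ has more than one point. Choose distinct $\beta_1,\dots,\beta_4\in Z$ such that, for general $\alpha\in Y$, each of the four fibers $\varphi^{-1}(\beta_k,\alpha)$ has at least two points. Then $\alpha$ meets $\beta_1\cup\dots\cup\beta_4$ in at least $8$ distinct points. Mark $7$ points on each $\beta_k$. A cubic form vanishing at these $28$ points vanishes on the four conics, then on a general $\alpha\in Y$, hence on $S$. This again contradicts Lemma~\ref{l-28}.
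\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-param}]
Shrink $S^\circ$ so that $\varphi$ maps it isomorphically onto an open subset of $Z\times Y$, and shrink the square to lie in $S^\circ$. Each conic $\alpha\in Y$ meeting $S^\circ$ is mapped birationally onto $Z\times\{\alpha\}$, and similarly for the conics of $Z$.

Apply this to one of the circles $\alpha_\eta$. A real projective coordinate on this circle becomes a birational map $u$ from $Z$ to $P^1$, which takes real values at the circles $\beta_\xi$. In the same way we get a birational map $v$ from $Y$ to $P^1$, real at the circles $\alpha_\eta$. Regard $u$ and $v$ as rational functions on $S$. Together they give a birational map from $S$ to $P^1\times P^1$. Write its inverse as a vector $X(u,v)$ of five complex polynomials without a common factor. Clearly, $\ip XX=0$.

The components of $X$ have finitely many common zeros in $\C^2$. So for general fixed $v$ they have no common root, and they parametrize a conic birationally. Hence $X$ has degree $2$ in $u$, and the coefficients of $1,u,u^2$ are independent for general $v$. The same is true with $u$ and $v$ interchanged.

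On the square, $u$ and $v$ are nonconstant real functions of $\xi$ and of $\eta$, respectively. So $X(u,v)$ is proportional to a real vector for all $(u,v)$ in an open subset of $\R^2$. Therefore $X\wedge\bar X=0$ identically, where the bar conjugates the coefficients. Since the components have no common factor, $\bar X$ is a constant multiple of $X$. Multiplying $X$ by a suitable constant, we make it real. Thus $X$ is a net.

Finally, write $u=f/g$ on $\Phi$, where $f$ and $g\not\equiv0$ are complex-valued real analytic functions. The function $\im(f\bar g)$ vanishes on the square, hence on all of $\Phi$. The same argument applies to $v$. So there is a dense Zariski open subset of $S$ such that, for each point $P$ of $\Phi$ in this subset, $u(P)$ and $v(P)$ are real and $X(u(P),v(P))$ represents $P$. By the identity theorem such points are dense in $\Phi$.
\end{proof}

\section{Conclusions and open problems}\label{s-concl}

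\subsection*{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\Phi$ is cyclidic. The real and imaginary parts of the quadratic form in question both vanish on $\Phi$, and one of them is not proportional to $\ip xx$. Substituting \eqref{e-lift} into that one gives an equation $Q(x,y,z,x^2+y^2+z^2)=0$ with $Q$ real of degree at most $2$. The equation holds on $\Phi$. It does not hold on all of $\R^3$, because only the multiples of $\ip xx$ vanish on $S^3$. So $Q$ has degree $1$ or $2$, and $\Phi$ lies in a set (D).

Now let $\Phi$ be noncyclidic, and take the net $X$ from Theorem~\ref{t-param}. It is noncyclidic too, since a form annihilating $X$ vanishes on $\Phi$. By Theorem~\ref{t-speed} we may assume that $W$ has constant speeds. By Theorem~\ref{t-class} the function $W$ has no zeros, so the points it represents form a compact subset of $S^3$. This subset contains a dense part of $\Phi$, hence all of $\Phi$. By the same theorem, a composition of inversions takes it into a set (E), or into a set (C) with $\infty$ added.
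\end{proof}

\subsection*{Open problems}

In Sections~\ref{s-degen} and \ref{s-class} the signature of the form is used essentially, for instance in the estimate of Lemma~\ref{l-divides} and in the Euclidean structure of Lemma~\ref{l-product}.

\begin{problem}
Which noncyclidic nets exist for a form of signature $(3,2)$?
\end{problem}

Skopenkov and Krasauskas \cite[\S5]{SK} ask whether an $8\times8$ grid of circular arcs always lies in one of the sets of Theorem~\ref{main}. Our two counts involve few conics, but these are chosen generically from infinite families.

\begin{problem}
Can the counts in Lemmas~\ref{l-unique} and \ref{l-birational} be adapted to a finite grid of that size?
\end{problem}

\end{document}
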